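\documentclass[aps,preprint,floatfix]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Ber}{{\rm Ber}}
\newcommand{\br}{{\bm r}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\begin{document}

\title{Algebraic percolation phase of the two-dimensional XY model:
proof of existence and exact low-temperature threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous analysis of the percolation problem in which neighboring XY spins, with coupling $J$, are linked with probability $\max(0,1-e^{-2Ks_i^xs_j^x})$. Simulations by Hu, Deng and Bl\"ote indicated a phase with algebraically decaying connectivity $g_p(r)$ above a line $K_{\rm c}(J)$. We prove that this phase exists on the square and triangular lattices, and determine its extent in the low-temperature limit. Let $K_0=-\frac12\ln(1-p_{\rm c})$, with $p_{\rm c}$ the bond-percolation threshold. For every $K>K_0$, including $K=\infty$, and sufficiently large $J$, the function $g_p$ is bounded above and below by inverse powers of $r$. For $K\le K_0+c/J$ it decays exponentially. Hence the threshold tends to $K_0$ as $J\to\infty$. We also derive an explicit lower bound on the scaling dimension, which shows on the square lattice that it varies with $K$. The proofs rest on a comparison of the percolation problem with the Wolff clusters of the transverse spin component.
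\end{abstract}
\maketitle

\section{Introduction}

The XY model assigns a unit vector $\vec s_i=(\cos\theta_i,\sin\theta_i)$ to each site of a lattice $\cL$, with reduced Hamiltonian
\begin{equation}
{\mathcal H}=-J\sum_{\langle ij\rangle}\vec s_i\cdot\vec s_j\;,\qquad J>0\;.
\end{equation}
In two dimensions it has a Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{BKT} at a coupling $J_{\rm c}$. Its spin correlation $g_s$ is known rigorously to obey a power-law upper bound \cite{MS} and, for $J\ge J_{\rm c}$, a power-law lower bound \cite{FS,EL}. A proof of the critical exponent $1/4$ appeared in a recent preprint \cite{OAI}.

These correlations have a geometric counterpart in the clusters of the Wolff algorithm \cite{Wolff}. Chayes \cite{Chayes} proved the FKG property of these clusters, and their connectivity is comparable with the spin correlation \cite{Chayes,DF}. Hu, Deng and Bl\"ote \cite{HDB} made the bond strength an independent parameter. Given the spins, each edge is independently open with probability
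\begin{equation}
p_{ij}=\max(0,1-e^{-2Ks_i^xs_j^x})\;,
\label{pij}
\end{equation}
so that $K=J$ gives the Wolff clusters. Their simulations located a threshold $K_{\rm c}(J)<J$ for $J>J_{\rm c}$. Above it, the connectivity $g_p$ appeared to decay as $r^{-2x_h}$, with $x_h$ depending on $J$ and $K$. At the threshold they found $x_h\approx1/8$, and they conjectured a transition of the BKT type.

The rigorous results for $K=J$ bound $g_p$ from below only for $K\ge J$, and from above only for $K\le J$. To our knowledge, even the inequality $K_{\rm c}(J)<J$ has not been proved. The difficulty is that a cluster is essentially confined to spins in an arc, and can be blocked by a chain of regions that leave this arc on opposite sides. The same difficulty occurs for the set $\{|h|\le h_0\}$ of the lattice Gaussian free field. There a transition at finite $h_0$ has been conjectured \cite{AGS} and found numerically to be BKT-like \cite{Wei}, while crossings of a box of size $L$ have been proved for $h_0$ of order $\sqrt{\ln\ln L}$ \cite{GNQ}.

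In this work we prove that the algebraic phase exists at low temperature, and that the threshold has the limit
\begin{equation}
K_0=-\tfrac12\ln(1-p_{\rm c})=
\begin{cases}
\frac12\ln2\approx0.3466&\text{(square)},\\
-\frac12\ln[1-2\sin(\pi/18)]\approx0.2133&\text{(triangular)}.
\end{cases}
\end{equation}
Our starting point is an idea of Patrascioiu and Seiler \cite{PS} and Aizenman \cite{Aiz}: a path that blocks the clusters of $s^x$ should produce a cluster of $s^y$. Those authors enforce this by a hard constraint on the angle between neighboring spins. We show that it holds, in the sense of stochastic domination, for the unconstrained model and for any $K>K_0$.

Section~\ref{sec_rep} introduces the cluster representation and the quantities of interest. Section~\ref{sec_res} states the results. Section~\ref{sec_comp} establishes the comparison with the clusters of $s^y$, and Sec.~\ref{sec_per} applies it to the percolation problem. The remaining open questions are discussed in Sec.~\ref{sec_dis}.

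\section{Cluster Representation and Studied Quantities}\label{sec_rep}

The lattice $\cL$ is square or triangular with unit spacing, and $\cL^*$ is its dual. We set $\kappa=1$ for the square and $\kappa=\sqrt3$ for the triangular lattice. The disk $D(v,R)$ consists of the sites within distance $R$ of $v$. The annulus $A(m,n)$ consists of the sites with $m<|i|<n$, and a {\em crossing} is an open path from $\{|i|\le m\}$ to $\{|i|\ge n\}$. Positive constants $c,C$ may change from line to line.

We write $\Ber(p_e)$ for independent bond percolation and $\preceq$ for stochastic domination, which is equivalent to the existence of a monotone coupling. A measure is {\em associated} if increasing events are positively correlated. We use the standard facts \cite{Grimmett} that product measures are associated, that $p_{\rm c}(\cL^*)=1-p_{\rm c}(\cL)$, and that the cluster radius has an exponential tail below the threshold.

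\subsection{Embedded Ising models}

Let $\omega_K$ be the bond configuration defined by Eq.~(\ref{pij}). Let $\omega^x=\omega_J$, and let $\omega^y$ be defined like $\omega^x$ from the $y$ components. We write
\[
s_i^x=\sigma_i\cos\phi_i\;,\qquad s_i^y=\tau_i\sin\phi_i\;,\qquad
\sigma_i,\tau_i=\pm1\;,\quad 0\le\phi_i\le\pi/2\;,
\]
and put $a_e=\cos\phi_i\cos\phi_j$ and $b_e=\sin\phi_i\sin\phi_j$ for an edge $e=ij$.

To allow for conditioning, we define a {\em ferromagnetic measure} on a finite subgraph of $\cL$ by the weight
\begin{equation}
\exp\Big[J\sum_{e=ij}(a_e\sigma_i\sigma_j+b_e\tau_i\tau_j)
+\sum_{i,j}(\lambda^x_{ij}\sigma_i\sigma_j+\lambda^y_{ij}\tau_i\tau_j)\Big]\prod_i d\phi_i\;.
\end{equation}
The extra couplings $\lambda^x,\lambda^y$ take values in $[0,\infty]$. Each $\phi_i$ is restricted to an interval $I_i$, which may be a single point. The measure is {\em regular in} $\Lambda$ if the sites of $\Lambda$ have all their lattice edges, no extra couplings, and $I_i=[0,\pi/2]$.

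Given $\phi$, the signs $\sigma$ and $\tau$ form two independent Ising ferromagnets, whose random-cluster configurations on the lattice edges are $\omega^x$ and $\omega^y$. An edge of Ising coupling $j$ is open with conditional probability at least $\tanh j$, whatever the other edges are \cite{Grimmett}. For $K\le J$ one obtains $\omega_K$ by keeping each edge of $\omega^x$ with probability $(1-e^{-2Ka_e})/(1-e^{-2Ja_e})$. Thus, given $\phi$,
\begin{align}
\omega^y&\succeq\Ber(\tanh Jb_e)\;,\label{ylow}\\
\omega_K&\succeq\Ber\Big(\frac{1-e^{-2Ka_e}}{1+e^{-2Ja_e}}\Big)\qquad(K\le J)\;,\label{Klow}\\
\omega_K&\preceq\Ber(1-e^{-2Ka_e})\;,\label{Kup}
\end{align}
where the last bound is immediate from Eq.~(\ref{pij}).

The following monotonicity is essentially due to Chayes \cite{Chayes}.

\begin{lemma}\label{mono}
In a ferromagnetic measure, $\phi$ is associated. It increases stochastically when the endpoints of the $I_i$ increase, when $\lambda^y$ increases, or when $\lambda^x$ decreases. The same statements hold for $\omega^y$.
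\end{lemma}
\begin{pf}
The density of $\phi$ is proportional to the product $Z_\sigma Z_\tau$ of the Ising partition functions. For $i\ne j$, the derivative $\partial_{\phi_i}\partial_{\phi_j}\ln Z_\tau$ is a combination of $\langle\tau_i\tau_j\rangle$ and of covariances $\langle\tau_i\tau_k;\tau_j\tau_l\rangle$, with nonnegative coefficients. It is nonnegative by the Griffiths inequalities. The same holds for $Z_\sigma$, where two minus signs cancel. Likewise $\partial_{\phi_i}\partial_{\lambda^y}\ln Z_\tau\ge0$ and $\partial_{\phi_i}\partial_{\lambda^x}\ln Z_\sigma\le0$. The claims for $\phi$ follow from the FKG and Holley inequalities \cite{Preston}, with point intervals and infinite couplings obtained as limits. Given $\phi$, the configuration $\omega^y$ is associated, increases with $\phi$ and $\lambda^y$, and does not depend on $\lambda^x$. This gives the claims for $\omega^y$.
\end{pf}

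\subsection{Studied quantities}

We work in the infinite-volume limit with free boundary conditions. By Ginibre's inequality \cite{Ginibre} it exists and has all the symmetries of the lattice. It is also O(2) invariant, so the randomly oriented $x$ axis of Ref.~\cite{HDB} may be held fixed.

Let $g_p(\br)$ be the probability that the sites $0$ and $\br$ are connected in $\omega_K$, and let $r=|\br|$. We define
\begin{equation}
x_h^-=\liminf_{r\to\infty}\frac{-\ln g_p(\br)}{2\ln r}\;,\qquad
x_h^+=\limsup_{r\to\infty}\frac{-\ln g_p(\br)}{2\ln r}\;.
\end{equation}
Let $K_{\rm c}^-(J)$ be the supremum of the $K$ for which $g_p$ decays exponentially, and $K_{\rm c}^+(J)$ the infimum of those with $x_h^+<\infty$. Since $g_p$ increases with $K$, one has $K_{\rm c}^-\le K_{\rm c}^+$.

Finally, fix a face $F$ adjacent to the origin. Let $G(\br)$ be the probability that no open circuit of $\omega^y$ separates $F$ from $F+\br$. This is the disorder correlation \cite{KC} of the reflection $s^y\to-s^y$. In a finite volume it is the factor by which the partition function changes when the $y$ couplings are reversed along a seam from $F$ to $F+\br$.

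\section{Thresholds and exponents}\label{sec_res}

\begin{theorem}\label{main}
On the square and triangular lattices the following statements hold.

{\rm(i)} There is a $c>0$ such that $g_p$ decays exponentially whenever $J\ge1$ and $K\le K_0+c/J$.

{\rm(ii)} For every $K_1>K_0$ there is a $J_1$ such that, for $J\ge J_1$, $K_1\le K\le\infty$ and $\br\neq0$,
\begin{equation}
c_1r^{-2}\;\le\;c_2\,G(\br)\;\le\;g_p(\br)\;\le\;c_3\,r^{-c_4}\;.
\label{sandwich}
\end{equation}
The positive constants $c_1,\dots,c_4$ depend only on $J$ and $K_1$.

{\rm(iii)} For $K_0<K<\infty$, let $\theta_K=\arccos\sqrt{K_0/K}$. Then
\begin{equation}
\liminf_{J\to\infty}\,J\,x_h^-(J,K)\;\ge\;\frac{(\ln2)^2}{4\pi\kappa\,\theta_K^2}\;.
\label{xbound}
\end{equation}
\end{theorem}

In the range of part (ii) all clusters are finite, but their mean size is infinite. Parts (i) and (ii) give
\begin{equation}
K_0+c/J\;\le\;K_{\rm c}^-(J)\;\le\;K_{\rm c}^+(J)\;\longrightarrow\;K_0\qquad(J\to\infty)\;.
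\label{limit}
\end{equation}

Part (iii) shows that the algebraic phase is not governed by a single exponent. On the square lattice, the Fr\"ohlich-Spencer bound \cite{FS}, in the form quoted in Ref.~\cite{GS}, reads $g_s(\br)\ge c\,r^{-[1+\epsilon(J)]/(2\pi J)}$ for large $J$, with $\epsilon(J)\to0$. At $K=J$ the cluster representation gives $g_s=2\langle s_0^xs_\br^x\rangle\le2g_p$. Together with Eq.~(\ref{xbound}), this yields
\begin{equation}
\liminf_{J\to\infty}\frac{x_h^-(J,K)}{x_h^+(J,J)}\ge\Big(\frac{\ln2}{\theta_K}\Big)^2\;.
\end{equation}
The right-hand side exceeds 1 for $K_0<K\le0.58$, and diverges as $K$ decreases to $K_0$. The proof of Theorem~\ref{main} itself does not use Ref.~\cite{FS}.

\section{Comparison with the transverse clusters}\label{sec_comp}

\subsection{Spin-wave bound}

Let $P_\alpha$ be the XY measure on an annulus with all outside spins fixed at the angle $\alpha\in[0,\pi/2]$. Up to global flips of $\sigma$ and $\tau$, it is a ferromagnetic measure: the outside sites have $I_i=\{\alpha\}$ and are joined by infinite extra couplings. As in Ref.~\cite{Chayes}, crossings can be related to the cost of a twist.

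\begin{lemma}\label{twist}
Fix $J$, $T>1$ and $\alpha\in(0,\pi/2]$. For the annulus $A(n,Tn)$, as $n\to\infty$,
\begin{equation}
P_\alpha(\omega^y\text{ has no crossing})\ge\exp\Big(-\frac{4\pi\kappa J\alpha^2}{\ln T}\Big)-o(1)\;.
\label{tw}
\end{equation}
In any measure regular in this annulus, $\omega^y$ has no crossing with probability at least $c(J,T)$, for $n\ge n_0(J,T)$. The same holds for $\omega^x$.
\end{lemma}
\begin{pf}
Let $Z_\pm$ be the partition function with angle $\alpha$ on the inner boundary and $\pm\alpha$ on the outer one. The random-cluster expansion in $\tau$ shows that the probability in Eq.~(\ref{tw}) equals $Z_-/Z_+$.

Let $f_i=\ln(|i|/n)/\ln T$, truncated to $[0,1]$, and write $\cE(f)=\sum_{\langle ij\rangle}(f_i-f_j)^2$. We substitute $\theta\to\theta-2\alpha f$ in $Z_-$ and apply Jensen's inequality with respect to $P_\alpha$. The symmetry $\theta\to2\alpha-\theta$ gives $\langle\sin(\theta_i-\theta_j)\rangle=0$, and therefore
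\[
\ln\frac{Z_-}{Z_+}\ge J\sum_{\langle ij\rangle}\langle\cos(\theta_i-\theta_j)\rangle
\big\{\cos[2\alpha(f_i-f_j)]-1\big\}\ge-2J\alpha^2\cE(f)\;.
\]
Since $\cE(f)\to\kappa\int|\nabla f|^2=2\pi\kappa/\ln T$, Eq.~(\ref{tw}) follows.

By Lemma~\ref{mono}, the crossing probability in a regular measure is at most that in $P_{\pi/2}$. Interchanging $x$ and $y$ gives the statement for $\omega^x$.
\end{pf}

\subsection{Domination of block events}

The next lemma adapts the thinning argument of Liggett, Schonmann and Stacey \cite{LSS}. Association makes it useful for rare events as well as for likely ones.

\begin{lemma}\label{thin}
Let $E_v$ be finitely many increasing events. Suppose that for each $v$ there is a set $S_v$ of variables whose law, given all other variables, is associated and gives $E_v$ probability at least $p_v$. Choose $\rho_v\in(0,1)$. Let $m_v=\prod_w(1-\rho_w)$, with the product over those $w\ne v$ for which $E_w$ depends on $S_v$. Then the indicators of the $E_v$ dominate independent Bernoulli variables with means
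\begin{equation}
\rho_v\max\{m_vp_v,\;1-(1-p_v)/m_v\}\;.
\label{thinned}
\end{equation}
\end{lemma}
\begin{pf}
Let $Y_v$ be the product of ${\bf 1}_{E_v}$ and an independent Bernoulli variable of mean $\rho_v$. Condition on the variables outside $S_v$, and then on all $Y_w$ with $w\ne v$. The second conditioning reweights the law in $S_v$ by factors ${\bf 1}_{E_w}$ where $Y_w=1$, and $1-\rho_w{\bf 1}_{E_w}$ where $Y_w=0$. Only the $w$ appearing in $m_v$ matter.

The factors of the first kind are increasing, so after including them $E_v$ still has probability at least $p_v$. The product of the factors of the second kind lies in $[m_v,1]$, so it changes any probability by a factor between $m_v$ and $1/m_v$. The conditional probability of $Y_v=1$ is therefore at least (\ref{thinned}). Sampling the $Y_v$ one at a time gives the domination.
\end{pf}

\subsection{Comparison property}

Fix $\delta\in(0,\pi/4)$ and let
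\[
H=\{i:\phi_i\ge\delta\}
\]
be the set of spins with an appreciable $y$ component. An edge of $\cL$, and also its dual edge, is said to {\em touch} $H$ if the edge of $\cL$ has an endpoint in $H$. Let ${\mathcal G}$ be either $\cL$ or $\cL^*$, and fix $q<p_{\rm c}({\mathcal G})$. Given $H$, let $\xi$ be independent percolation on ${\mathcal G}$ with
\begin{equation}
P(e\text{ is open in }\xi\mid H)=
\begin{cases}1-J^{-3}&\text{if $e$ touches $H$},\\ q&\text{otherwise}.\end{cases}
\label{xi}
\end{equation}

\begin{proposition}\label{comp}
There are $\ell$ and $J_0$, depending only on $q$ and $\delta$, such that the following holds for $J\ge J_0$. Take a ferromagnetic measure and a set $\Lambda$ of sites which have all their lattice edges, and whose intervals either equal $[0,\pi/2]$ or lie in $[\delta,\pi/2]$. Then $\xi$ and $\omega^y$ can be coupled so that all edges in $D(u,2)$ are open in $\omega^y$ whenever $u$ lies in a $\xi$-cluster of diameter larger than $4\ell$ and $D(u,11\ell)\subset\Lambda$.
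\end{proposition}

The proof rests on two differences in rate. Far from $H$, a connection over a distance $\ell$ costs $e^{-c\ell}$ in $\xi$, but only $e^{-C\sqrt\ell}$ in $\omega^y$. Near $H$, it fails with at least a power of $1/J$ in $\xi$, but with an exponentially small probability in $\omega^y$.

\begin{pf}
We take the integer $\ell$ large first, and then $J$ large. Consider the sites $v$ of the coarse lattice $\ell\cL$ with $D(v,10\ell)\subset\Lambda$. Call $v$ {\em active} if a $\xi$-path runs from within distance $\ell$ of $v$ to beyond distance $2\ell$. Call $v$ {\em full} if all edges in $D(v,2\ell)$ are open in $\omega^y$. Each $u$ in the statement lies within distance $\ell$ of an active $v$. It therefore suffices to show that, given $H$, the full sites dominate the active ones.

We condition on $H$. This only restricts the intervals, so the measure remains ferromagnetic. Call $v$ {\em near}, {\em intermediate} or {\em far} according as its distance to $H$ lies in $[0,3\ell]$, $(3\ell,9\ell]$ or $(9\ell,\infty]$. Let $\Delta$ be the number of sites of $\ell\cL$ in $D(0,12\ell)$; it does not depend on $\ell$.

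{\em Step 1: active sites.}
If $v$ is not near, all edges that determine its activity have probability $q<p_{\rm c}({\mathcal G})$. It is then active with probability at most $\epsilon_1^{\Delta+1}$, where $\epsilon_1=e^{-c\ell}$ and $c=c(q)$. If $v$ is near, it is inactive with probability at least $J^{-C\ell^2}$, because all these edges may be closed. We apply Lemma~\ref{thin} to the events that $v$ is inactive, which increase with the set of closed edges, taking all $\rho_v=1-\epsilon_1$. The active sites are thus dominated by independent variables with means
\begin{equation}
\pi_v=\begin{cases}
1-(1-\epsilon_1)\epsilon_1^{\Delta}J^{-C\ell^2}&\text{if $v$ is near},\\
2\epsilon_1&\text{otherwise}.
\end{cases}
\label{act}
\end{equation}

{\em Step 2: reduction to a single disk.}
Introduce independent uniform variables $U_e\in[0,1]$. Let $E_v$ be the event that $U_e\le\tanh Jb_e$ for all edges in $D(v,2\ell)$. By Eq.~(\ref{ylow}), the full sites dominate the indicators of the $E_v$. These events are increasing in $(\phi,-U)$.

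Let $S_v$ consist of the variables in the disk $D=D(v,4\ell)$ if $v$ is far, and in $D=D(v,10\ell)$ otherwise. In the second case we also choose a site $z\in H\cap D(v,9\ell)$. By Lemma~\ref{mono}, the conditional law in $S_v$ is associated, and each of the following changes can only lower the probability of $E_v$:
\begin{enumerate}
\item set $\phi=0$ outside $D$;
\item set all $\lambda^x=\infty$ and all $\lambda^y=0$;
\item set $I_i=[0,\delta]$ in $D$, except that $I_z=\{\delta\}$ if $z$ was chosen.
\end{enumerate}
After these changes $\phi_i=|\theta_i|$, where $\theta\in[-\delta,\delta]^D$ vanishes outside $D$ and has the weight
\begin{equation}
e^{-JW(\theta)}\;,\qquad W(\theta)=\sum_{\langle ij\rangle}[1-\cos(\theta_i-\theta_j)]\;.
\end{equation}
If $z$ was chosen, we may fix $\theta_z=\delta$ by symmetry. Up to translation, only finitely many such measures occur for given $\ell$, $\delta$ and $J$. The estimates below are therefore uniform in $H$ and in the original measure.

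{\em Step 3: far sites.}
Here $W$ has a unique, nondegenerate minimum at $\theta=0$. As $J\to\infty$, the field $\sqrt J\,\theta$ converges in law to the Gaussian field $h$ with weight $e^{-\cE(h)/2}$ and zero boundary values. Its variances are at most $C\ln\ell$. With $t=\ell^{1/4}$, a union bound gives $P(\max|h_i|<t)\ge1/2$ for large $\ell$.

Let $f=1$ on $D(v,2\ell)$, decreasing linearly to $0$ at radius $4\ell$, so that $\cE(f)\le C$. Shifting $h$ by $2tf$ and using the symmetry $h\to-h$, we find
\[
P(\max|h_i-2tf_i|<t)\ge e^{-2t^2\cE(f)}P(\max|h_i|<t)\ge\tfrac12e^{-Ct^2}\;.
\]
On this event $h>t$ in $D(v,2\ell)$. For large $J$, the corresponding event for $\sqrt J\,\theta$ implies $Jb_e\ge t^2/2$ on the edges of that disk. The conditions on the $U_e$ then hold with probability at least $1-C\ell^2e^{-t^2}\ge1/2$. We may thus take $p_v=e^{-C\sqrt\ell}$, with $C$ independent of $\ell$.

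{\em Step 4: near and intermediate sites.}
If $\theta^*$ minimizes $W$ subject to $\theta_z=\delta$, so does $|\theta^*|$. Suppose that $|\theta^*|$ vanishes somewhere in $D$. Since $D$ is connected and contains $z$, it vanishes at a site $i\in D$ with a nonzero neighbor. There $\partial W/\partial\theta_i=-\sum_{j\sim i}\sin|\theta_j^*|<0$, which contradicts minimality.

By compactness there is a $\beta>0$ such that all minimizers satisfy $|\theta_i^*|\ge2\beta$ throughout $D$. Laplace's method gives $P(\min_D|\theta_i|\le\beta)\le e^{-cJ}$ for large $J$. Outside this event, each condition on a $U_e$ fails with probability at most $2e^{-2J\sin^2\beta}$. We may thus take $p_v=1-\epsilon_2^{\Delta+1}$, where $\epsilon_2=e^{-\gamma J}\le1/2$ and $\gamma=\gamma(\ell,\delta)>0$.

{\em Step 5: full sites.}
We apply Lemma~\ref{thin} with $\rho_v=1-\epsilon_2$ for near sites and $\rho_v=1/2$ for the others. Then $m_v\ge\epsilon_2^\Delta$ for all $v$. If $v$ is far, the sites contributing to $m_v$ lie within $6\ell$ of $v$. None of them is near, and so $m_v\ge2^{-\Delta}$. The full sites therefore dominate independent variables with means
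\begin{equation}
\pi_v'=\begin{cases}
1-2e^{-\gamma J}&\text{if $v$ is near},\\
1/4&\text{if $v$ is intermediate},\\
2^{-\Delta-1}e^{-C\sqrt\ell}&\text{if $v$ is far}.
\end{cases}
\label{full}
\end{equation}
Now compare Eqs.~(\ref{act}) and (\ref{full}). We fix $\ell$ so large that $\pi_v\le\pi_v'$ at the intermediate and far sites. For all sufficiently large $J$, the same inequality then holds at the near sites.
\end{pf}

\section{Percolation analysis}\label{sec_per}

We now prove Theorem~\ref{main}. We shall twice use the following {\em splitting} argument. Suppose that each site is good with conditional probability at least $p$, given which other sites are good. Mark the half-edges of $\cL$ independently with probability $p/6$. As a site has at most six half-edges, the good sites dominate the sites that have a marked half-edge. We may therefore couple the two so that every marked half-edge belongs to a good site.

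\subsection{Range of exponential decay}

Given the other spins, $\theta_i$ has a density proportional to $e^{b\cos(\theta_i-\psi)}$ with $0\le b\le6J$. For $J\ge1$ this density is at most $C\sqrt J$. Hence $\cos\phi_i\le1-c/J$ with conditional probability at least $1/2$.

By splitting, there are independent edge marks of probability $1/12$ such that $a_e\le1-c/J$ on marked edges. Equation~(\ref{Kup}) then gives $\omega_K\preceq\Ber(p)$, with
\[
1-p=e^{-2K}\big[1+\tfrac1{12}(e^{2cK/J}-1)\big]\ge e^{-2K}\Big(1+\frac{cK}{6J}\Big)\;.
\]
Since $e^{-2K_0}=1-p_{\rm c}$, we have $p<p_{\rm c}$ at $K=K_0+c'/J$ for a small constant $c'>0$. Monotonicity in $K$ completes the proof of part (i).

\subsection{Range of algebraic decay}

\subsubsection{Closed bonds}

\begin{lemma}\label{closed}
For $K_0<K<\infty$ there are $\delta\in(0,\pi/4)$ and $q<p_{\rm c}(\cL^*)$ with the following property. Let $\xi$ be the process (\ref{xi}) on $\cL^*$, and let $\eta$ consist of the edges of $\cL$ not crossed by open edges of $\xi$. For large $J$, in any measure regular in $\Lambda$, and given $H$, one has $\omega_K\succeq\eta$ on the edges within $\Lambda$.
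\end{lemma}
\begin{pf}
Choose $\delta$ and $q$ such that $e^{-2K\cos^2\delta}<q<1-p_{\rm c}$. On edges not touching $H$ one has $a_e\ge\cos^2\delta$. There the probability in Eq.~(\ref{Klow}) exceeds $1-q$ for large $J$.

For the other edges, call $i$ good if $\phi_i\le\pi/2-1/J$. Sites outside $H$ are good. For $i\in H$, given all signs and all other angles, the logarithm of the density of $\phi_i$ has slope at most $6J$ in absolute value. Comparing the intervals $[\pi/2-2/J,\pi/2-1/J]$ and $[\pi/2-1/J,\pi/2]$ shows that $i$ is good with conditional probability at least $1/(1+e^6)$.

We apply splitting, given $H$. The edges with both halves marked are independent, have a density bounded below, and satisfy $a_e\ge1/(4J^2)$. On them the probability in Eq.~(\ref{Klow}) is at least $c/J^2$. We thus obtain independent open edges with probability $1-q$ away from $H$, and with probability $c/J^2\ge J^{-3}$ on the edges touching $H$.
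\end{pf}

\subsubsection{Upper bound}

Consider a measure regular in $A(n,4n)$, with $J$ and $n$ large. We use Lemma~\ref{closed} with $K=1$, noting that $\omega^x\succeq\omega_1$. If $\eta$ has no circuit around the origin in this annulus, a $\xi$-path traverses the annulus. In the coupling of Proposition~\ref{comp}, $\omega^y$ then crosses $A(2n,3n)$. By Lemma~\ref{twist},
\begin{equation}
P\big(\omega^x\text{ has a circuit around $0$ in }A(n,4n)\big)\ge c(J)\;.
\label{circ}
\end{equation}

Now take a large volume with free boundaries, and the annuli $A_k=A(5^k,4\cdot5^k)$ with $k\ge k_0(J)$ and $5^{k+1}<r$. Call an odd $k$ successful if $\omega^x$ has a circuit around the origin in $A_k$. Call an even $k$ successful if $\omega^x$ does not cross $A_k$.

Condition on $\phi$ outside $A_k$ and on the states in $\omega^x$ of the edges with no endpoint in $A_k$. Each such edge is thereby replaced by extra couplings $\lambda^x\in\{0,\infty\}$ and $\lambda^y=Jb_e$. The conditional measure is thus regular in $A_k$. By Eq.~(\ref{circ}) and Lemma~\ref{twist}, the successes dominate independent trials of probability $c=c(J)$.

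Let $N$ count the $k\equiv1\pmod4$ for which $k-1$, $k$ and $k+1$ are all successful. These give $N$ distinct clusters of $\omega^x$ that surround the origin without containing it. A path of constant $\sigma$ from the origin to distance $r$ must meet them all. Given $\phi$ and $\omega^x$, the cluster signs are independent and unbiased, so such a path has probability at most
\[
\langle2^{-N}\rangle\le(1-c^3/2)^{\frac14\log_5r-C}\;.
\]
This estimate concerns a local event and passes to infinite volume. Since $\sigma$ is constant on the clusters of $\omega_K$ for every $K\le\infty$, it proves the last inequality of Eq.~(\ref{sandwich}). It also excludes infinite clusters.

\subsubsection{Lower bound}

By monotonicity we may take $K=K_1$. By adjusting the constants we may take $r$ large. Let $\eta$ and $\xi$ be as in Lemma~\ref{closed}, in a large volume with free boundaries. Let ${\mathcal S}_R$ be the event that a circuit of $\xi$, lying within distance $R$ of the origin, separates $D(0,5\ell)$ from $D(\br,5\ell)$.

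Such a circuit surrounds one of the disks, so its diameter exceeds $4\ell$. In the coupling of Proposition~\ref{comp}, every face that it visits has all its edges open in $\omega^y$. We can therefore deform the circuit into a closed walk on open edges of $\omega^y$, without passing over $F$ or $F+\br$. This walk has different winding numbers about these two faces, and hence contains a circuit separating them. In the infinite-volume limit it follows that $P({\mathcal S}_R)\le1-G(\br)$.

Given $H$, the law of $\eta$ is a product measure with all probabilities at least $J^{-3}$. By association, the event that ${\mathcal S}_R$ fails and that all edges in both disks are open has probability at least $J^{-C\ell^2}[1-P({\mathcal S}_R)]$. This event is increasing in $\eta$, so the same bound holds for $\omega_K$.

We let the volume, and then $R$, tend to infinity. With probability at least $J^{-C\ell^2}G(\br)$, no dual circuit of edges closed in $\omega_K$ separates $0$ from $\br$. As all clusters are finite, the two sites are then connected. This proves $g_p\ge c_2G$.

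It remains to bound $G$. Call a dual edge open if it crosses a closed edge of $\omega^y$. By Lemma~\ref{twist}, an open dual circuit separates the two boundaries of $A(n,2n)$ with probability at least $c(J)$. It visits one of $O(n)$ faces along the positive horizontal axis, and reaches distance $n$ from that face. All faces are equivalent under lattice symmetries. Hence any given face has an open dual path to distance $n$ with probability at least $c/n$.

Take such paths, with $n=10r$, from $F$ and from $F+\br$, together with an open dual circuit separating the boundaries of $A(2r,4r)$. They connect the two faces, so that no circuit of $\omega^y$ separates them. The three events are decreasing in $\omega^y$, and Lemma~\ref{mono} gives $G(\br)\ge c/r^2$. This completes the proof of part (ii).

\subsection{Dependence of the exponent on $K$}

Here we use Proposition~\ref{comp} on $\cL$ itself, in a rotated frame. Choose $\alpha\in(\theta_K,\pi/2)$ and $0<\delta<\min(\alpha-\theta_K,\pi/4)$. By the definition of $\theta_K$,
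\[
q=1-e^{-2K\cos^2(\alpha-\delta)}<p_{\rm c}\;.
\]
Let $J\ge J_0(q,\delta)$ also satisfy $J^{-3}\le e^{-2K}$. Given $\phi$, let $\zeta$ be the process $\Ber(1-e^{-2Ka_e})$. It dominates $\omega_K$ and decreases with $\phi$.

Condition on $\phi$ outside $A(n,Tn)$, and on $\zeta$ on the edges with no endpoint in this annulus. By Lemma~\ref{mono}, the probability that $\zeta$ crosses the annulus is at most its value in $P_0$. Now rotate all spins by $\alpha$. The measure $P_0$ becomes $P_\alpha$, and the bond probabilities of $\zeta$ become
\[
1-\exp\big[-2K|\cos(\theta_i-\alpha)\cos(\theta_j-\alpha)|\big]\;.
\]

Define $H$ in this new frame. It contains all sites outside the annulus, since $\alpha>\delta$. If $i\notin H$, then $\theta_i$ is within $\delta$ of $0$ or $\pi$, so that $|\cos(\theta_i-\alpha)|\le\cos(\alpha-\delta)$. The bond probabilities are thus at most $q$ on edges not touching $H$, and at most $1-J^{-3}$ on all edges. In other words, $\zeta\preceq\xi$ with ${\mathcal G}=\cL$.

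Proposition~\ref{comp} applies with $\Lambda$ a large disk containing the annulus. For large $n$, a crossing of $\xi$ therefore implies a crossing of $\omega^y$. We choose
\[
\ln T=4\pi\kappa J\alpha^2/\ln2\;.
\]
By Eq.~(\ref{tw}), the conditional probability that $\zeta$ crosses the annulus is then at most $1/2+o(1)$ as $n\to\infty$.

Finally, take annuli with radii $n_k$ and $Tn_k$, where $n_{k+1}=Tn_k+2$, about both $0$ and $\br$, up to radius $r/3$. There are $[2+o(1)]\ln r/\ln T$ of them, and a path from $0$ to $\br$ crosses them all. Hence
\[
x_h^-\ge\frac{\ln2}{\ln T}=\frac{(\ln2)^2}{4\pi\kappa J\alpha^2}\;.
\]
Letting $J\to\infty$ and then $\alpha\to\theta_K$ proves part (iii).

\section{Discussion}\label{sec_dis}

Theorem~\ref{main} establishes the algebraic percolation phase at low temperature, on both sides of the Wolff line $K=J$. In the limit $J\to\infty$ this phase occupies the whole range in which perfectly aligned spins would percolate. The thresholds reported in Ref.~\cite{HDB} are consistent with Eq.~(\ref{limit}). They give $J(K_{\rm c}-K_0)\approx0.54$, $0.50$ and $0.47$ at $J=1.8$, $2.4$ and $3.0$ on the square lattice, and $0.20$, $0.17$ and $0.19$ at $J=1.4$, $1.8$ and $2.2$ on the triangular lattice. This suggests that our lower bound $c/J$ has the correct order.

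The inequality $g_p\ge c_2G$ also bears on the value $1/8$. If one accepts the free-boson description of the low-temperature phase for disorder operators, then $G$ is the correlation of the twist field of the reflection $\theta\to-\theta$. This field has scaling dimension $1/8$ for every stiffness \cite{DFMS}. Under that assumption, which we have not proved, Eq.~(\ref{sandwich}) gives $x_h^+\le1/8$ throughout its range of validity. This $J$-independent bound coincides with the threshold value observed in Ref.~\cite{HDB}, and in Ref.~\cite{Wei} for the Gaussian field. Without the assumption, our bound is $x_h^+\le1$.

Several questions remain open. Our argument requires large $J$ and does not reach $J_{\rm c}$. We have not shown that $K_{\rm c}^-=K_{\rm c}^+$ at finite $J$, or that $x_h^-=x_h^+$. The equality $x_h=1/8$ at the threshold and the BKT form of the singularity remain conjectures.

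\end{document}
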